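\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[String Partition Functions and Equivariant Indices]
{String Partition Functions and Equivariant Indices:
A Proof by Completing a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Liu and Zhou that the string
partition function of an $A_{N-1}$ fibration over $\bP^1$ is a generating series
of equivariant indices on framed moduli spaces of instantons. The proof completes
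a square in the character of the tangent space, and it treats all ranks and all
twists at once.
\end{abstract}

\maketitle

\section{Introduction}

In this note we reprove the identification of topological string partition
functions with equivariant indices due to Li, Liu and Zhou
\cite[Theorems 7.1 and 7.2]{LLZ}.

Let $\cX_{N,m}$, $m\in\bZ$, be the toric Calabi-Yau threefolds fibered over
$\bP^1$ by resolved $A_{N-1}$ singularities. For $N=2$ they are the local
Hirzebruch surfaces. Let $M(N,k)$ be the framed moduli space of torsion free
sheaves on $\bP^2$ with rank $N$ and $c_2=k$, with canonical bundle $K$ and
tautological bundle $V$. The theorem says that, after a monomial change of
variables, the normalized Gromov-Witten partition function of $\cX_{N,m}$ is
$$\sum_{k\geq 0}Q^k\,\chi\big(M(N,k),K^{1/2}\otimes(\det V)^m\big).$$

This relation has its origin in a conjecture of Nekrasov \cite{Nek}. Iqbal and
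Kashani-Poor \cite{IK1,IK2} reduced it to combinatorial identities, which were
proved by Eguchi and Kanno \cite{EK1,EK2} and by Zhou \cite{Zho}. The twist by
$\det V$ was recognized by Tachikawa \cite{Tac}. For the refined theory, which we
do not consider, see \cite{Tak,AK,HS}.

The known proof starts from the topological vertex and sums over the fiber
classes, most quickly by vertex operators \cite{EK2}. It then needs three
identities for pairs of partitions. The first turns the result into a doubly
infinite product of hyperbolic sines (\cite[Proposition 2]{EK1}, \cite{Zho}). The
second turns that product into a finite one, in which arms are measured in one
partition and legs in the other \cite[Lemma 4.4]{LLZ}. The third expresses the
tangent weights of $M(N,k)$ by the same arms and legs \cite[\S2]{NY}. Later
accounts \cite{Tak,AK} merge the first two into a single arm-leg identity. This is
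the shortest version we know.

Our purpose is to show that none of these identities is needed. On the relevant
torus, the description of $M(N,k)$ by matrices gives the tangent character
$$T=VW^*+WV^*+d^2VV^*
=\Big(\frac Wd+dV\Big)\Big(\frac{W^*}d+dV^*\Big)-\frac{WW^*}{d^2},$$
where $W$ is the framing space and $d=q^{1/2}-q^{-1/2}$. The two factors consist
of the very arguments of the Schur functions in the topological vertex, and the
last term accounts for the normalization of the partition function. So the two
sides can be compared without finding the weights of $T$. The web diagram of
$\cX_{N,m}$ is a ladder, $T$ splits into $N\times N$ blocks, and the comparison
has three steps.
\begin{itemize}
\item[Step 1] Each rung contributes a diagonal block.
\item[Step 2] Each of the two rails contributes the blocks above the diagonal.
\item[Step 3] Dualizing one rail gives the blocks below the diagonal. The
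determinant that appears supplies the framing factors of the rungs.
\end{itemize}

Like \cite{LLZ}, we take as given the topological vertex formula and localization
on $M(N,k)$. Apart from these we use only textbook facts about Schur functions.
Several ingredients are old. The polynomial in Lemma \ref{lm:square}, its
factorization, and its rank and determinant occur on the string side in
\cite{IK1} and \cite[(3.16), (3.29), (3.38)]{EK1}. On the gauge theory side the
factorization is the familiar expression of $T$ as a difference of two Euler
pairings (see e.g.\ \cite{CO}). What we add is the direct comparison of these two
formulas, with proofs of a few lines for the steps that remain.

Section \ref{sec:prelim} fixes notation and states the vertex formula. Section
\ref{sec:framed} treats the tangent character. Section \ref{sec:one} illustrates
the method in rank $1$, and Section \ref{sec:all} proves the theorem. Two constants
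in the change of variables printed in \cite{LLZ} for $N>2$ need correcting; this is
explained in \S\ref{sec:compare}. The results of \cite{LLZ} on symmetric products
and infinite products play no part in the theorem and are not discussed.

\section{Preliminaries}\label{sec:prelim}

This section collects what we use about characters, Schur functions and the
topological vertex.

\subsection{Characters and partitions}

A \emph{character} is a finite integral combination $E=\sum_w n_ww$ of Laurent
monomials in some indeterminates, usually $q,e_1,\dots,e_N$. Put
$$E^*=\sum_w n_ww^{-1},\qquad \rank E=\sum_w n_w,\qquad \det E=\prod_w w^{n_w}.$$
If $E$ has no constant term, put $S(E)=\prod_w(1-w)^{-n_w}$. Then $S$ takes sums to
products, and $1/(1-w^{-1})=-w/(1-w)$ gives
\begin{equation}\label{eq:dual}
S(E^*)=(-1)^{\rank E}\,\det E\cdot S(E).
\end{equation}

For a partition $\mu$ with transpose $\mu^t$, put
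$$v_\mu=\sum_{(i,j)\in\mu}q^{j-i},\qquad
\kappa_\mu=2\sum_{(i,j)\in\mu}(j-i),\qquad h(i,j)=\mu_i+\mu^t_j-i-j+1.$$
Thus $v_{\mu^t}=v_\mu^*$, $\rank v_\mu=|\mu|$ and $\det v_\mu=q^{\kappa_\mu/2}$.
Let $d=q^{1/2}-q^{-1/2}$. Since $dv_\mu$ telescopes along each row of $\mu$,
\begin{equation}\label{eq:x}
x_\mu:=\sum_{i\geq1}q^{\mu_i-i+1/2}=\frac1d+dv_\mu .
\end{equation}

\subsection{Schur functions}

Let $A$ be a Laurent polynomial in the $e_\alpha$ over $\bQ(q^{1/2})$. Define
$p_n[A]$ by replacing $q^{1/2}$ and the $e_\alpha$ by their $n$-th powers. For a
symmetric function $f$, define $f[A]$ by substituting $p_n[A]$ for the power sums.
For example, $f[x_\mu]$ is what is usually written $f(q^{\mu+\rho})$. Put
$$Q_\alpha=e_\alpha/e_{\alpha+1},\qquad \Exp(A)=\exp\sum_{n\geq1}\frac{p_n[A]}n .$$
We apply $\Exp$ to polynomials in the $Q_\alpha$ without constant term, so that it
is a formal power series in the $Q_\alpha$. If such an $A$ is a character, then
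$\Exp(A)$ is the expansion of $S(A)$.

We need the branching rule, the Cauchy identity and the hook formula
\cite[I.5, and I.3, Example 2]{Mac}:
\begin{align}
\sum_\eta s_\eta[A]\,s_{\nu/\eta}[X]&=s_\nu[A+X],\label{eq:branch}\\
\sum_\lambda s_\lambda[A]\,s_{\lambda/\eta}[Y]&=\Exp(AY)\,s_\eta[A],
\label{eq:cauchy}\\
s_\mu[1/d]&=q^{\kappa_\mu/4}\prod_{(i,j)\in\mu}
\frac1{q^{h(i,j)/2}-q^{-h(i,j)/2}}.\label{eq:hook}
\end{align}
Here \eqref{eq:cauchy} is the coefficient of $s_\eta[U]$ in the usual Cauchy
identity $\sum_\lambda s_\lambda[A]s_\lambda[Y+U]=\Exp(AY)\Exp(AU)$.

\subsection{The topological vertex}\label{sec:vertex}

The partition function of a smooth toric Calabi-Yau threefold is
$$Z=\exp\sum_{\Sigma\neq0}\sum_{g\geq0}N_{g,\Sigma}\,u^{2g-2}Q_\Sigma ,
\qquad Q_{\Sigma+\Sigma'}=Q_\Sigma Q_{\Sigma'}.$$
The Gromov-Witten invariants $N_{g,\Sigma}$ are defined by localization for the
torus that preserves the holomorphic volume form. Put $q=e^{\sqrt{-1}u}$. The
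following rule was found in \cite{AKMV} and proved in \cite{LLLZ,MOOP}.

Label the two ends of each compact edge of the web diagram by mutually transposed
partitions, and label the noncompact edges by $\emptyset$. Then $Z$ is the sum over
all labelings of a product of vertex factors and edge factors. A vertex whose
labels are $\lambda,\mu,\nu^t$ in counterclockwise order has the factor
\begin{equation}\label{eq:vertex}
C_{\lambda\mu\nu^t}=q^{-\kappa_\nu/2}\,s_\mu[1/d]
\sum_\eta s_{\lambda/\eta}[x_{\mu^t}]\,s_{\nu/\eta}[x_\mu],
\end{equation}
which is cyclically symmetric in its three indices (\cite{ORV}; our conventions are
those of \cite[(3.3)]{EK2}). For a compact edge with curve $\Sigma$, choose either
end and let $\lambda$ be its label. Let $b$ be the self-intersection number of
$\Sigma$ in the toric surface that contains $\Sigma$ and the next edge
counterclockwise at that end. The edge has the factor
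\begin{equation}\label{eq:edge}
\big((-1)^bQ_\Sigma\big)^{|\lambda|}\,q^{(b+1)\kappa_\lambda/2}.
\end{equation}
At the other end $(\lambda,b)$ becomes $(\lambda^t,-2-b)$, which gives the same
factor.

\section{Equivariant Indices on Framed Moduli Spaces}\label{sec:framed}

In this section we write the tangent character in terms of the $x_\mu$ and carry
out Step 1.

\subsection{The framed moduli spaces}

We recall some standard facts from \cite{NY}. Let $V$ and $W$ be vector spaces of
dimensions $k$ and $N$. The space $M(N,k)$ is the quotient by $GL(V)$ of the set of
stable quadruples
$$\phi_1,\phi_2:V\to V,\qquad I:W\to V,\qquad J:V\to W,\qquad
[\phi_1,\phi_2]+IJ=0 .$$
The action is free and the equation is cut out transversally. The space $V$ descends
to a vector bundle, also written $V$. A torus with coordinates
$t_1,t_2,e_1,\dots,e_N$ acts on $M(N,k)$. Subtracting the equation and the group
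from the four matrices gives the class of the tangent bundle:
\begin{equation}\label{eq:T}
T=VW^*+t_1t_2WV^*-(1-t_1)(1-t_2)VV^* .
\end{equation}
In particular $K$ is the trivial bundle with weight $(t_1t_2)^{-Nk}$, and $K^{1/2}$
is the trivial bundle with weight $(t_1t_2)^{-Nk/2}$.

The fixed points are indexed by $N$-tuples $\vec\mu=(\mu^1,\dots,\mu^N)$ of
partitions of total size $k$. At $\vec\mu$,
$$W=\sum_\alpha e_\alpha,\qquad
V=\sum_\alpha e_\alpha\sum_{(i,j)\in\mu^\alpha}t_1^{1-i}t_2^{1-j}.$$
The index of an equivariant bundle $E$ is the alternating sum of the characters of
its cohomology groups. By localization it is the rational function
\begin{equation}\label{eq:loc}
\chi(M(N,k),E)=\sum_{\vec\mu}E|_{\vec\mu}\;S(T^*|_{\vec\mu}).
\end{equation}

\subsection{Completing the square}

From now on $t_1=q$ and $t_2=q^{-1}$, so that $K^{1/2}=1$. Fix $\vec\mu$. Write
$k_\alpha,\kappa_\alpha,v_\alpha$ for
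$|\mu^\alpha|,\kappa_{\mu^\alpha},v_{\mu^\alpha}$, so that
$V=\sum_\alpha e_\alpha v_\alpha$. Put
$$X_\alpha=e_\alpha\,x_{\mu^\alpha},\qquad
Y_\alpha=e_\alpha^{-1}x_{(\mu^\alpha)^t},\qquad
H_\alpha=s_{\mu^\alpha}[1/d]\;s_{(\mu^\alpha)^t}[1/d].$$

\begin{lemma}\label{lm:square}
At $\vec\mu$ we have $T=\sum_{\alpha,\beta}T_{\alpha\beta}$, where
\begin{equation}\label{eq:square}
T_{\alpha\beta}
=\frac{e_\alpha}{e_\beta}\big(v_\alpha+v_\beta^*+d^2v_\alpha v_\beta^*\big)
=X_\alpha Y_\beta-\frac{e_\alpha}{e_\beta}\,\frac1{d^2}.
\end{equation}
In particular $T_{\beta\alpha}=T_{\alpha\beta}^*$ and $T^*=T$.
\end{lemma}

\begin{proof}
The first expression comes from \eqref{eq:T}, because $-(1-q)(1-q^{-1})=d^2$. It
equals the second by \eqref{eq:x}.
\end{proof}

\begin{lemma}\label{lm:rung}
The block $T_{\alpha\alpha}$ has no constant term, and
$S(T_{\alpha\alpha})=(-1)^{k_\alpha}H_\alpha$.
\end{lemma}

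\begin{proof}
Let $\mu=\mu^\alpha$. By \eqref{eq:square}, as a Laurent series in $q^{-1}$,
$$T_{\alpha\alpha}=x_\mu x_{\mu^t}-x_\emptyset^2
=\sum_{i,j\geq1}q^{h(i,j)}-\sum_{i,j\geq1}q^{1-i-j}.$$
We have $h(i,j)>0$ for $(i,j)\in\mu$ and $h(i,j)<0$ otherwise. So the terms of
nonnegative degree add up to $\sum_{(i,j)\in\mu}q^{h(i,j)}$. But
$T_{\alpha\alpha}$ is a self-dual Laurent polynomial, hence
$$T_{\alpha\alpha}=\sum_{(i,j)\in\mu}\big(q^{h(i,j)}+q^{-h(i,j)}\big).$$
Now use \eqref{eq:hook}, $\kappa_{\mu^t}=-\kappa_\mu$ and
$(1-q^h)(1-q^{-h})=-(q^{h/2}-q^{-h/2})^2$.
\end{proof}

The last display is the classical tangent character of the Hilbert scheme. The
other blocks carry a factor $e_\alpha/e_\beta$, so the representation $T$ has no
trivial weight on our subtorus. Therefore \eqref{eq:loc} can be restricted to
$t_1t_2=1$ term by term.

\section{A Rank $1$ Example}\label{sec:one}

In this section, which is not needed later, we apply the two lemmas to the 4D and 5D
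geometries of \cite{HIV} and \cite[\S6]{LLZ}. Let $y$ be a further formal variable,
treated like the $Q_\alpha$. The 5D partition function is
$$Z=\sum_{\mu,\nu}(-Q)^{|\mu|}(-y)^{|\nu|}\,
C_{\nu^t\mu\emptyset}\,C_{\nu\mu^t\emptyset}.$$
By \eqref{eq:vertex}, the dual Cauchy identity, and Lemmas \ref{lm:square} and
\ref{lm:rung} with $N=1$,
$$Z=\sum_\mu(-Q)^{|\mu|}H_1\Exp(-yX_1Y_1)
=\Exp(-y/d^2)\sum_\mu Q^{|\mu|}\,S(T)\,S(-yT).$$
By \eqref{eq:loc} the last sum is $\sum_kQ^k\chi(M(1,k),\Lambda_{-y}T^*)$, the series
of equivariant $\chi_y$ genera of the Hilbert schemes of $\bC^2$. Setting $y=0$ gives
the 4D case, the resolved conifold.

\section{Arbitrary Rank}\label{sec:all}

In this section $N\geq1$ and $m\in\bZ$ are arbitrary. We write out the vertex formula
for $\cX_{N,m}$ and carry out Steps 2 and 3.

\subsection{The geometry and its partition function}

Consider the vectors
$$w_\alpha=(\alpha,0,1)\quad(0\leq\alpha\leq N),\qquad
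w_+=(0,1,1),\qquad w_-=(N+m,-1,1).$$
The maximal cones of the fan of $\cX_{N,m}$ are
$\langle w_\pm,w_{\alpha-1},w_\alpha\rangle$, $1\leq\alpha\leq N$. The second
coordinate defines the map to $\bP^1$. Let $D_\alpha$ be the surface corresponding to
$w_\alpha$. Let $B_\alpha$ and $F^\pm_\alpha$ be the curves corresponding to
$\langle w_{\alpha-1},w_\alpha\rangle$ and $\langle w_\pm,w_\alpha\rangle$. If slopes
are ignored, the web diagram is a ladder:
$$\xymatrix@C=3.2pc{
{}\ar@{-}[r]^{F_0^+}&\bullet\ar@{-}[r]^{F_1^+}\ar@{-}[d]_{B_1}
&\bullet\ar@{.}[r]\ar@{-}[d]_{B_2}&\bullet\ar@{-}[r]^{F_N^+}\ar@{-}[d]_{B_N}&{}\\
{}\ar@{-}[r]_{F_0^-}&\bullet\ar@{-}[r]_{F_1^-}
&\bullet\ar@{.}[r]&\bullet\ar@{-}[r]_{F_N^-}&{}}$$
Put $b_\alpha=N+m-2\alpha$. The relation
$w_++w_-+b_\alpha w_{\alpha-1}=(b_\alpha+2)w_\alpha$ shows that $B_\alpha$ has
self-intersection number $b_\alpha$ in $D_\alpha$. For $0<\alpha<N$, the surface
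$D_\alpha$ is a Hirzebruch surface with fibers $F_\alpha^\pm$, of class $F_\alpha$,
and with disjoint sections $B_\alpha$, $B_{\alpha+1}$. Hence
\begin{equation}\label{eq:classes}
B_\alpha=B_{\alpha+1}+b_\alpha F_\alpha .
\end{equation}
The $F_\alpha$ and any one $B_r$ form a basis of $H_2(\cX_{N,m},\bZ)$. We identify
$Q_{F_\alpha}$ with $Q_\alpha=e_\alpha/e_{\alpha+1}$.

Label the upper and lower vertices of the rung $B_\alpha$, counterclockwise, by
$$\big(\nu^{\alpha-1},\ \mu^\alpha,\ (\nu^\alpha)^t\big)\qquad\text{and}\qquad
\big(\sigma^\alpha,\ (\mu^\alpha)^t,\ (\sigma^{\alpha-1})^t\big),$$
where $\nu^0=\nu^N=\sigma^0=\sigma^N=\emptyset$. The end labeled $\mu^\alpha$ is
followed by $F_\alpha^+$, so it has $b=b_\alpha$ in \eqref{eq:edge}. An end labeled
$\nu^\alpha$ or $\sigma^\alpha$ is followed by a rung, so it has $b=0$. Its power of
$q$ in \eqref{eq:edge} cancels the one in \eqref{eq:vertex} at the opposite end. The
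two rails then give the same sum, and
\begin{equation}\label{eq:Z}
Z=\sum_{\vec\mu}R_{\vec\mu}^{\,2}\prod_{\alpha=1}^N
\big((-1)^{N+m}Q_{B_\alpha}\big)^{k_\alpha}\,q^{(b_\alpha+1)\kappa_\alpha/2}\,H_\alpha,
\end{equation}
where
\begin{equation}\label{eq:R}
R_{\vec\mu}=\sum_{\nu^1,\dots,\nu^{N-1}}\ \prod_{\alpha=1}^N\ \sum_\eta
s_{\nu^{\alpha-1}/\eta}[Y_\alpha]\,s_{\nu^\alpha/\eta}[X_\alpha].
\end{equation}
In \eqref{eq:R} the weight
$\prod_\alpha Q_\alpha^{|\nu^\alpha|}
=\prod_\alpha e_\alpha^{|\nu^\alpha|-|\nu^{\alpha-1}|}$
has been absorbed into $X_\alpha$ and $Y_\alpha$ by homogeneity.

The part of $Z$ of degree zero over $\bP^1$ is $R_{\vec\emptyset}^{\,2}$. The
\emph{normalized partition function} is $\hat Z_{N,m}=Z/R_{\vec\emptyset}^{\,2}$.

\subsection{The sum along a rail}

Put $P=\sum_{\alpha<\beta}T_{\alpha\beta}$. The first formula below was conjectured
in \cite{IK2} and proved in \cite{Zho,EK2}; see also \cite{IK3}. If one sums from the
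end of the rail, only one Schur function is left at each stage, and no operators or
nested skew Schur sums are required.

\begin{lemma}\label{lm:rail}
We have $R_{\vec\mu}=\Exp\big(\sum_{\alpha<\beta}X_\alpha Y_\beta\big)$ and
$R_{\vec\mu}/R_{\vec\emptyset}=S(P)$.
\end{lemma}

\begin{proof}
Each monomial in the $Q_\alpha$ occurs in finitely many terms of \eqref{eq:R}, so we
may sum from left to right. By \eqref{eq:cauchy} and \eqref{eq:branch},
$$\sum_\lambda s_\lambda[A]\sum_\eta s_{\lambda/\eta}[Y_\beta]\,s_{\nu/\eta}[X_\beta]
=\Exp(AY_\beta)\,s_\nu[A+X_\beta].$$
Thus passing the vertex $\beta$ multiplies by $\Exp(AY_\beta)$ and adds $X_\beta$ to
$A$. We start with $A=0$, since $\nu^0=\emptyset$. We reach the vertex $\beta$ with
$A=X_1+\dots+X_{\beta-1}$, and we end with $s_{\nu^N}=1$. This proves the first
formula. For $\vec\mu=\vec\emptyset$ we have
$X_\alpha Y_\beta=e_\alpha e_\beta^{-1}d^{-2}$, so the second follows from
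\eqref{eq:square}.
\end{proof}

\subsection{Identification with the equivariant indices}

Put
$$g_\alpha=\prod_{\beta<\alpha}\frac{e_\beta}{e_\alpha}
\prod_{\beta>\alpha}\frac{e_\alpha}{e_\beta}
=\prod_{i=1}^{\alpha-1}Q_i^{\,i}\prod_{i=\alpha}^{N-1}Q_i^{\,N-i},$$
and make the change of variables
\begin{equation}\label{eq:change}
t_1=q,\qquad t_2=q^{-1},\qquad Q_{F_\alpha}=e_\alpha/e_{\alpha+1},\qquad
Q_{B_\alpha}=(-e_\alpha)^m\,g_\alpha\,Q .
\end{equation}
This respects \eqref{eq:classes}, because
$g_\alpha/g_{\alpha+1}=Q_\alpha^{N-2\alpha}$.

\begin{theorem}\label{thm:main}
For all $N\geq1$ and $m\in\bZ$, under \eqref{eq:change},
$$\hat Z_{N,m}=\sum_{k\geq0}Q^k\,\chi\big(M(N,k),K^{1/2}\otimes(\det V)^m\big),$$
where each index is expanded in powers of $Q_1,\dots,Q_{N-1}$.
\end{theorem}

\begin{proof}
By \eqref{eq:loc}, the fixed point $\vec\mu$ contributes $Q^k(\det V)^mS(T)$ to the
right-hand side, and $T=\sum_\alpha T_{\alpha\alpha}+P+P^*$.

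Any character multiplied by $d^2=q-2+q^{-1}$ has rank $0$ and determinant $1$. So by
\eqref{eq:square}, the block $T_{\alpha\beta}$ has rank $k_\alpha+k_\beta$ and
determinant
$(e_\alpha/e_\beta)^{k_\alpha+k_\beta}q^{(\kappa_\alpha-\kappa_\beta)/2}$. Hence
$$\rank P=(N-1)k,\qquad
\det P=\prod_\alpha g_\alpha^{k_\alpha}\,q^{(N+1-2\alpha)\kappa_\alpha/2}.$$
Also $\det V=\prod_\alpha e_\alpha^{k_\alpha}q^{\kappa_\alpha/2}$. By \eqref{eq:dual},
Lemma \ref{lm:rung} and \eqref{eq:change},
\begin{align*}
Q^k(\det V)^mS(T)
&=(-1)^{Nk}\,Q^k\,(\det V)^m\,\det P\cdot S(P)^2\prod_\alpha H_\alpha\\
&=S(P)^2\prod_\alpha\big((-1)^{N+m}Q_{B_\alpha}\big)^{k_\alpha}\,
q^{(b_\alpha+1)\kappa_\alpha/2}\,H_\alpha .
\end{align*}
By Lemma \ref{lm:rail}, this is the term of \eqref{eq:Z} indexed by $\vec\mu$, divided
by $R_{\vec\emptyset}^{\,2}$.
\end{proof}

\subsection{The specializations of Li, Liu and Zhou}\label{sec:compare}

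Multiplying all the $e_\alpha$ by $c$ multiplies the $k$-th index by $c^{mk}$. So no
information is lost if we choose an index $r$ and set $e_r=-1$ in Theorem
\ref{thm:main}. The last equation of \eqref{eq:change} then reads
\begin{equation}\label{eq:special}
Q=Q_{B_r}\prod_{i=1}^{r-1}Q_{F_i}^{-i}\prod_{i=r}^{N-1}Q_{F_i}^{-(N-i)} .
\end{equation}

For $N=2$, the threefold $\cX_{2,-m}$ is the total space of the canonical bundle of
$\bF_m$, and $B=B_1$ is the section with $B^2=-m$. Taking $r=1$ gives $e_1=-1$,
$Q=Q_BQ_F^{-1}$ and the bundle $K^{1/2}\otimes(\det V^*)^m$. This is
\cite[Theorem 7.1]{LLZ}, with the term $k=0$ included.

For $N>2$, take $r=\lfloor(N+m+1)/2\rfloor$ and $Q_B=Q_{B_r}$, whenever
$1\leq r\leq N$. This gives \cite[Theorem 7.2]{LLZ} with two constants corrected: the
printed statement has $e_{r-1}=1$ in place of $e_r=-1$, and an extra factor $(-1)^N$ in
\eqref{eq:special}. Theorem \ref{thm:main} covers the printed values too. It shows that
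they give $\hat Z_{N,m}$ with $Q_B$ multiplied by $(-1)^{N+m}Q_{F_{r-1}}^{-m}$. The
condition on the $a_\alpha$ displayed in \cite{LLZ} before that theorem also forces
$e_r=-1$, as one sees by letting $\vec\mu$ consist of one box in position $r$.

\begin{remark}
The signs can be checked against known Gopakumar-Vafa invariants. The term $k=1$ of the
theorem says that the genus zero invariants of degree one over $\bP^1$ have the
generating series
$$Q\sum_\alpha e_\alpha^m\prod_{\beta\neq\alpha}
\frac1{(1-e_\alpha/e_\beta)(1-e_\beta/e_\alpha)}.$$
For $\bF_0$ this is $-2Q_B/(1-Q_F)^2$, and for $\bF_1$ it is
$Q_B(1+Q_F)/(1-Q_F)^2$. These give the familiar numbers $-2,-4,-6,\dots$ and
$1,3,5,\dots$. For $N=3$ and $m=0$ the lowest term is $+Q_{B_2}$, as it must be for the
rigid $(-1,-1)$-curve $B_2$. A factor $(-1)^N$ in \eqref{eq:special} would reverse this
sign.
\end{remark}

\end{document}
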